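# Convergence of deviation dynamics in hedonic games is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Zech and Bullinger proved meta theorems that turn a suitable cycling example into NP-hardness of possible convergence, and coNP-hardness of necessary convergence, of deviation dynamics in hedonic games. We determine the exact complexity. In additively separable games, for every anonymous deviation rule between contractual individual and Nash deviations, each problem is either trivial or PSPACE-complete. No monotonicity assumption is needed. For every voting rule other than two-sided unanimity, both problems are PSPACE-hard in additively separable, fractional and modified fractional games, even with small valuations and deterministic dynamics. We also show that the general dichotomy fails in the two fractional classes unless NP = PSPACE. The reason is that contractual individual dynamics there always stop after O(n⁴) steps.

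## 1. Introduction

### 1.1 Definitions

A game consists of finitely many agents with rational valuations $v_a(b)$, where $v_a(a)=0$. An agent who is alone has utility 0. Otherwise her utility in coalition $C$ is

$$u_a(C)=\frac1{d_{|C|}}\sum_{b\in C}v_a(b).$$

Here $d_s=1$ in *additively separable* hedonic games (ASHGs), $d_s=s$ in *fractional* ones (FHGs), and $d_s=s-1$ in *modified fractional* ones (MFHGs).

A *move* changes a partition by taking an agent $a$ from her coalition $S\cup\{a\}$ to $T\cup\{a\}$, where $T$ is another coalition or is empty. It is a *Nash deviation* if $a$ strictly gains. A *rule* $\chi$ specifies a subset of the Nash deviations in each game. A *χ-execution* is a sequence of χ-deviations, and a partition is *χ-stable* if it admits no χ-deviation. Given a game and an initial partition, we consider two problems.

- **χ-PCD** (possible convergence): does some χ-execution reach a χ-stable partition?
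- **χ-NCD** (necessary convergence): is every χ-execution finite?

The *voting rule* with quotas $(q_{\rm out},q_{\rm in})\in[0,1]^2$ permits a Nash deviation if at least a $q_{\rm out}$-fraction of the non-indifferent members of $S$ gain, and at least a $q_{\rm in}$-fraction of the non-indifferent members of $T$ gain. The quotas $(0,0),(0,1),(1,0),(1,1)$ give Nash, individual, contractual Nash and contractual individual stability (CIS), respectively. Thus a CIS deviation is a Nash deviation that hurts nobody.

The *signature* of a move is the triple $(X,Y,z)$. Here $X$ and $Y$ are the multisets of pairs (old utility, new utility) of the members of $S$ and $T$, and $z$ is the mover's pair. A rule is *anonymous* if permission is a polynomial-time computable function of the signature.

Write $X\trianglelefteq X'$ if $|X|\le|X'|$ and every utility change in $X$ is at most every change in $X'$. Following [ZB], an anonymous rule is *standard* if permission is monotone under $\trianglelefteq$ in each of $X$, $Y$ and $\{z\}$.

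The empty multiset needs a convention. Read *literally*, the definition gives $\emptyset\trianglelefteq X'$ for every $X'$, and then CIS itself is not standard. In the *amended* reading, $\emptyset\trianglelefteq X'$ holds only if $X'$ contains no loss. This makes all voting rules standard, as intended in [ZB]. We cover both readings.

### 1.2 Previous results

Brandt, Bullinger and Wilczynski [BBW] proved NP-hardness of PCD and coNP-hardness of NCD for individual stability in several classes, including FHGs. To our knowledge, the strongest general results for the three classes above are those of Zech and Bullinger [ZB]. For a standard rule $\chi\supseteq\mathrm{CIS}$ and each class, they prove the following.

1. If χ-PCD has a no-instance in the class, then it is NP-hard.
2. If χ-NCD has a no-instance in the class that becomes a yes-instance when some initially isolated agent is deleted, then it is coNP-hard.
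3. Both conclusions hold if χ contains a voting rule other than CIS.

They also construct exponentially long CIS executions in ASHGs, and ask how their CIS results extend to other classes. PSPACE-hardness of questions about Nash dynamics is known in other succinct models, such as graphical games [FP].

### 1.3 New results

**Theorem 1 (dichotomy).** Let $\chi\supseteq\mathrm{CIS}$ be an anonymous rule. On ASHGs, each of χ-PCD and χ-NCD either has only yes-instances or is PSPACE-complete.

For ASHGs, this raises both meta theorems to PSPACE-completeness. It also removes the monotonicity hypothesis and the hypothesis about an isolated agent.

**Theorem 2 (all three classes).** Let χ be any rule containing a voting rule with $(q_{\rm out},q_{\rm in})\ne(1,1)$. Then χ-PCD and χ-NCD are PSPACE-hard on each of ASHGs, FHGs and MFHGs. This holds even if valuations are polynomially bounded integers and every reachable partition admits at most one Nash deviation. The problems are PSPACE-complete if χ-deviations can be recognized in polynomial time.

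The same conclusions hold for every $\chi\supseteq\mathrm{CIS}$ that is standard in the literal reading.

This leaves the meta theorems for the fractional classes in the amended reading. There the upgrade is impossible unless NP = PSPACE.

**Theorem 3 (limits).** The following hold for FHGs and for MFHGs.

(a) Every CIS execution with $n$ agents has length $O(n^4)$.

(b) There is a rule $\chi^*\supseteq\mathrm{CIS}$, standard in the amended reading and satisfying the hypotheses of results 1 and 2 above, for which PCD is in NP and NCD is in coNP.

By (a), CIS dynamics from the singleton partition compute an individually rational CIS partition of an FHG or MFHG in polynomial time.

Three of our ingredients develop ideas from [ZB]: a hierarchy of agents who like higher-level agents, cyclically indexed agents passing through coalitions, and reversing a valuation according to whether the rule permits a particular move.

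## 2. Preliminaries

**Upper bounds.** Suppose χ-deviations can be recognized in polynomial time. In polynomial space we can guess an execution that reaches a stable partition, or one that repeats a partition. By Savitch's theorem, χ-PCD and χ-NCD are in PSPACE.

**Anchors and conflicts.** An *anchor* is a designated agent who values everyone at 0, and hence never moves. We declare some unordered pairs of agents to be *in conflict* and specify valuations only for the other pairs. Unspecified valuations of non-conflicting pairs are 0.

Conflicts are implemented as follows. Suppose there are $\nu$ agents, and let the integer $B$ exceed each agent's sum of absolute specified valuations. If a non-anchor $a$ conflicts with $b$, set $v_a(b)=-(\nu+1)B$. In all three classes, her utility is then at most $-B$ if she conflicts with someone in her coalition, and exceeds $-B$ otherwise.

Thus *Nash deviations keep a conflict-free partition conflict-free*. All our initial partitions are conflict-free, so we only consider moves that create no conflict.

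**Rooms.** A *room* is a designated coalition, identified throughout an execution by its anchors. To say that an agent is *allowed* in certain rooms means that she conflicts with the anchors of all other rooms.

## 3. A lock that opens by Pareto improvements

Sections 3 and 4 concern ASHGs. We reduce from the following problem, which is PSPACE-complete by Bonsma and Cereceda [BC].

**Recolouring.** Given a graph on a vertex set $V$ and proper colourings $\kappa_0,\kappa_1:V\to\{1,2,3,4\}$, can $\kappa_0$ be turned into $\kappa_1$ by recolouring one vertex at a time, keeping the colouring proper?

Put $k=2|V|$. In a yes-instance, fewer than $2^k$ steps suffice. The difficulty is that CIS deviations never lower a utility, while a vertex may have to return to a colour exponentially often. We give each vertex a private binary clock that keeps making the other colours more attractive.

### 3.1 Construction

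There are *colour rooms* $R_1,\dots,R_4$, *parking rooms* $P_1,\dots,P_k$, and a room $Z$. Each has one anchor. Colour rooms have level 0, and $P_j$ has level $j$. There are three kinds of *inner agents*.

- Each $x\in V$ is a **vertex agent** of level 0. She is allowed in the colour rooms, conflicts with her neighbours in the graph, and starts in $R_{\kappa_0(x)}$.
- For each $x\in V$, each colour or parking room $\rho$, and each $j$ with $\operatorname{level}(\rho)<j\le k$, there is a **bit agent** $b(x,\rho,j)$ of level $j$. She is allowed in $\rho$, called her *post*, and in $P_j$. She starts in $P_j$.
- For each colour $c$ there is a **tester** $z_c$. She is allowed in $R_c$, called her *post*, and in $Z$. She conflicts with every vertex agent $x$ with $\kappa_1(x)\ne c$, and starts in $Z$.

An inner agent values the anchor of her post, if she has one, at 2. She values the anchors of her other allowed rooms at 1.

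The *clock of $x$* consists of $x$ and all agents $b(x,\rho,j)$. Within one clock, an agent of level $i$ values each agent of level $j>i$ at $2^j$.

We attach two further kinds of agents to this lock.

- **Guards** are allowed only in $Z$, conflict with all testers, and value the anchor of $Z$ at 1.
- **Outside agents** are allowed in no room. Their valuations of, and conflicts with, outside agents and guards will be chosen later.

Guards and outside agents start in conflict-free coalitions that are not rooms.

**Lemma 4.**

(a) In every execution of Nash deviations, outside agents never enter a room. Inner agents stay in rooms and move finitely often. Each guard moves at most once, and only to $Z$.

(b) In a no-instance of Recolouring, no guard ever moves.

(c) In a yes-instance, some sequence of CIS deviations by inner agents removes all testers from $Z$. Afterwards each guard can move to $Z$. This is a CIS deviation provided nobody she leaves values her positively.

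*Proof.* (a) Outside agents conflict with the anchors of all rooms. Inner agents have positive utility in their allowed rooms and none outside rooms. A guard has utility 1 in $Z$ and 0 elsewhere.

A tester's utility depends only on her room, so she moves at most once. The utility of a clock member depends only on her room and the positions of higher-level members of that clock. Once these have stopped, she can improve only finitely often. Downward induction on the level proves finiteness.

(b) The positions of the vertex agents always form a proper colouring, which changes one vertex at a time. A guard can enter $Z$ only when all four testers are at their posts. The colouring must then be $\kappa_1$.

(c) Fix $x$. For $0\le t<2^k$ write $t=\sum_{j=1}^k t_j2^{j-1}$ in binary, and put

$$h_j(t)=\sum_{i>j}t_i2^i .$$

A colour or parking room $\rho$ *shows $t$* if, for every $j>\operatorname{level}(\rho)$, the agent $b(x,\rho,j)$ is at her post exactly when $t_j=1$. In such a room, a clock member of level $j$ receives $h_j(t)$ from her clock. The clock *reads $t$* if all colour and parking rooms show $t$. Initially it reads 0.

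We claim the following. If the clock reads $t<2^k-1$ and the testers are in $Z$, then any proper recolouring of $x$ can be carried out by CIS deviations of members of this clock, after which it reads $t+1$.

Let $p$ be the least index with $t_p=0$. Then

$$h_j(t+1)-h_j(t)=2^{j+1}\quad(0\le j<p). \tag{1}$$

Rooms of level at least $p$ already show $t+1$. Consider a room $\rho$ of level $i<p$ that shows $t$. Suppose that it contains no level-$i$ member of the clock, and that every $P_j$ with $j>i$ shows $t+1$. We *update* $\rho$ in two stages.

1. For $j=i+1,\dots,p-1$ in this order, move $b(x,\rho,j)$ from $\rho$ to $P_j$. Her utility changes from $2+h_j(t)$ to $1+h_j(t+1)$, a gain by (1).
2. Move $b(x,\rho,p)$ from $P_p$ to $\rho$. Her utility rises from $1+h_p(t)$ to $2+h_p(t)$.

At each of these moves, neither room contains a member of the clock whose level is below the mover's. So nobody else's utility changes, and the moves are CIS deviations. Afterwards $\rho$ shows $t+1$.

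Update $P_{p-1},P_{p-2},\dots,P_1$ in this order. When $P_i$ is updated, all level-$i$ members are still at their posts, because $t_i=1$ and these posts have not yet been updated. So the preconditions hold.

Next update the three colour rooms not containing $x$. Move $x$ to her new colour, which raises her utility from $1+h_0(t)$ to $1+h_0(t+1)$ and affects nobody else. Finally update the room she left. This proves the claim.

Apply the claim along a shortest recolouring sequence. Once the colouring is $\kappa_1$, every tester can move to her post, gaining 1 and affecting nobody. A guard who then enters $Z$ gains 1 and affects nobody there. ∎

The lock has $O(|V|^3)$ agents, and its valuations have $O(|V|)$ bits. The outside parts used below have size depending only on χ, so both reductions run in polynomial time.

## 4. Proof of Theorem 1

By anonymity, a move among the agents of a subgame is permitted in the subgame if and only if it is permitted in the whole game. We use this throughout.

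### 4.1 Necessary convergence

Suppose some ASHG instance has an infinite χ-execution. Among all such instances choose $(G,\pi)$ minimizing

$$\mu(G,\pi)=\#\{(a,b): a,b\text{ share a coalition of }\pi\text{ and }v_a(b)<0\}.$$

Use the agents of $G$, with their valuations, as outside agents. Add a guard $g_C$ to each $C\in\pi$. The members of $C$ value $g_C$ at 0, and all other outside agents conflict with $g_C$. Let $(G^+,\pi^+)$ be the resulting instance restricted to outside agents and guards. Then $\mu(G^+,\pi^+)=\mu(G,\pi)$.

In a yes-instance of Recolouring, Lemma 4(c) removes all guards by CIS deviations. The outside agents can then follow an infinite χ-execution of $(G,\pi)$.

Now take a no-instance, and suppose there is an infinite χ-execution. By Lemma 4, no guard moves, and the moves of outside agents form an infinite χ-execution of $(G^+,\pi^+)$.

Its first mover cannot join another coalition, because of that coalition's guard. So she becomes a singleton. She therefore had negative utility, and her move strictly decreases $\mu$. The resulting instance still has an infinite χ-execution, contradicting minimality.

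Thus an infinite χ-execution exists exactly in the yes-instances. Since PSPACE is closed under complement, χ-NCD is PSPACE-hard.

### 4.2 Possible convergence

Let $(G,\pi)$ be a no-instance of χ-PCD with the fewest agents. Every partition reachable from $\pi$ also gives a no-instance. We may therefore assume that some $C\in\pi$ has size $c\ne2$: if all coalitions are pairs, perform one χ-deviation, which leaves a singleton.

Let $U$ bound the absolute value of every utility in $G$, and put $L=2U+1$. We will release an agent $\gamma$ who joins $C$ and freezes it. By minimality, the rest of $G$ can then converge.

**Construction.** There is one guard $g$. The outside agents are the agents of $G$ with their valuations, a set of copies $C'=\{a':a\in C\}$, two agents $\beta,\gamma$, and an anchor $h$. The initial coalitions outside the rooms are those of $\pi$, together with

$$C'\cup\{g\}\qquad\text{and}\qquad\{h,\beta,\gamma\}.$$

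Two of these agents conflict unless both belong to $G$, or both belong to one of

$$C\cup\{\gamma\},\qquad C'\cup\{g\},\qquad C'\cup\{\beta\},\qquad\{h,\beta,\gamma\}.$$

For all $a\in C$ set

$$v_\beta(h)=v_\gamma(h)=2c-1,\qquad v_\gamma(a)=2,\qquad v_a(\gamma)=v_{a'}(\beta)=L.$$

If $c\ge3$, each $a'$ values one other member of $C'$, her *partner*, at $u_a(C)$. Two of the numbers $u_a(C)$ are both negative or both nonnegative. Make the corresponding two copies partners of each other, and choose the other partners arbitrarily. Then $u_{a'}(C')=u_a(C)$ for all $a\in C$. This also holds if $c=1$.

Consider the signature

$$\tau=\Big(\{(0,0),(2c,2c-1)\},\ \{(u_a(C),u_a(C)+L):a\in C\},\ (2c-1,2c)\Big).$$

- **Case I: χ permits τ.** Set $v_\gamma(\beta)=1$ and $v_\beta(\gamma)=0$. Agent $\beta$ values every member of $C'$ at 2.
- **Case II: χ forbids τ.** Set $v_\beta(\gamma)=1$ and $v_\gamma(\beta)=0$. Agent $\beta$ values one member of $C'$ at 3 and the others at 2.

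**No-instances of Recolouring.** The guard never moves. We show that $\{h,\beta,\gamma\}$ never changes. Nobody can join it, so consider an execution up to the first move of $\beta$ or $\gamma$.

During this time, the coalition $C'$ without $g$ never forms. If $c=1$, its only member has no improving move. If $c\ge3$, consider the two mutual partners. If they value each other nonnegatively, neither has an improving move, so they stay with $g$. If they value each other negatively, they stay with $g$ until one of them leaves, and neither ever joins the other afterwards.

The only coalition that $\beta$ could gain by joining is exactly $C'$. So $\beta$ cannot move first.

In Case I, $\gamma$ has utility $2c$ and cannot gain. In Case II, she gains only by joining exactly $C$, and that move has the forbidden signature $\tau$. So $\gamma$ cannot move first either.

Consequently the agents of $G$ stay among themselves and follow a χ-execution of $(G,\pi)$. One of them always has a χ-deviation, so no stable partition is reachable.

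**Yes-instances of Recolouring.** Use Lemma 4(c) to move $g$ to $Z$. Then let $\beta$ join $C'$. In Case I this move has the permitted signature $\tau$, and in Case II it is a CIS deviation. Next let $\gamma$ leave $h$ and join $C$. This is a CIS deviation raising her utility from $2c-1$ to $2c$.

Every member of $C\cup C'$ now has utility at least $L-U>U$, and could get at most $U$ elsewhere. Agents $\beta$ and $\gamma$ have at least $2c$, and could get at most $2c-1$ elsewhere. None of these agents moves again.

The remaining agents of $G$ conflict with $\beta$, $\gamma$ and $h$, so they can only move among themselves. By minimality of $G$, they can reach a χ-stable partition of their subgame. Finally let the inner agents deviate until they stop, which happens by Lemma 4(a). The resulting partition is χ-stable.

Thus χ-PCD is PSPACE-hard. With the upper bounds of Section 2, this proves Theorem 1. ∎

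## 5. Proof of Theorem 2

We simulate a Turing machine using two coalitions that behave as queues.

### 5.1 The machine

Fix a deterministic one-tape machine that decides a PSPACE-complete language in polynomial space. Let halting configurations repeat forever, and assume that it does not halt within two steps. Given an input, choose a polynomially bounded $n\ge4$ such that $n-2$ tape cells suffice. We may take $n$ larger than any given constant.

Write the successive configurations, each followed by a separator, as one sequence $y_0,y_1,\dots$ over a fixed alphabet $\Gamma$. The state is recorded in the scanned cell. There is a fixed map $F:\Gamma^3\to\Gamma$ such that

$$y_t=F(\lambda_t),\qquad\text{where }\lambda_t=(y_{t-n},y_{t-n+1},y_{t-n+2}),\quad t\ge n.$$

Let $\Lambda$ be the set of triples whose middle symbol does not carry the accepting state. Then $\lambda_t\in\Lambda$ for $n\le t<2n$. The machine accepts if and only if some $\lambda_t$ lies outside $\Lambda$.

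### 5.2 The game

There are *tape agents* $(i,\lambda)$, with index $i\in\mathbb Z_{4n}$ and label $\lambda\in\Lambda$. There are also *sitters* $s_j$, with index $j\in\mathbb Z_{2n}$.

The rooms are two *queues* $Q,Q'$ and a private *home* for each tape agent. Each room has $K=6n$ anchors, one of which is its *host*. A tape agent is allowed in $Q$ and in her home. Sitter $s_j$ is allowed in $Q'$ and in the homes of tape agents with index $i\equiv j\pmod{2n}$.

Use the parameters $(\ell,m)=(n,4n)$ for $Q$ and the tape agents, and $(\ell,m)=(n-1,2n)$ for $Q'$ and the sitters. In both cases $m\ge2\ell+2$. Add the following conflicts.

- **(C1)** Every tape agent conflicts with every sitter.
- **(C2)** Two tape agents, or two sitters, conflict unless their indices differ by one of $\pm1,\dots,\pm\ell$ modulo $m$.
- **(C3)** For $r\in\{0,1,2\}$, the agent $(i,(\sigma_0,\sigma_1,\sigma_2))$ conflicts with $(i-n+r,\lambda)$ if $F(\lambda)\ne\sigma_r$.

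By (C1), a home holds at most one non-anchor.

We define valuations through auxiliary *weights*. An agent of index $i$ gives weight $w(e)$ to each non-conflicting agent of her kind with index $i+e$, where $1\le|e|\le\ell$. She gives weight $w_0$ to the host of her queue, and weight 0 to all other anchors. Put $w(e)=\operatorname{sign}(e)$, with one exception that depends on the variant:

| Variant | Exception | $w_0$ |
|---|---|---|
| OUT | $w(-1)=2\ell+1$ | $-\ell-1$ |
| IN | $w(1)=-2\ell-1$ | $\ell+1$ |

An agent's *score* is the sum of her weights for the other members of her room. It is 0 in a home. Its absolute value is always at most $5\ell+1<K$.

The valuations of non-anchors, on non-conflicting pairs, are as follows.

- In an ASHG: the weight, plus $K$ if the valued agent is a host.
- In an MFHG: the weight plus $K$.
- In an FHG: the weight plus $K$, plus a further $K$ if the valued agent is a host.

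In all three classes, the utility of a non-anchor in an allowed room $C$ is

$$K+\frac{\text{score}}{d_{|C|}}>0. \tag{2}$$

So nobody deviates to a singleton. An agent strictly prefers her queue to a home when her score in the queue is positive, and strictly prefers a home when it is negative.

### 5.3 The dynamics

Call a queue *short* if its non-anchors have $\ell$ consecutive indices, and *full* if they have $\ell+1$. The *oldest* and *newest* members have the first and last of these indices. We need two facts.

**(F1)** Nobody can enter a full queue. An agent can enter a short queue only as its newest or oldest member.

Indeed, suppose the queue has $r\in\{\ell,\ell+1\}$ consecutive indices, and a newcomer's index is $e$ beyond the last, with $1\le e\le m-r$. By (C2), the differences $e,\dots,e+r-1$ must avoid the nonempty interval $[\ell+1,m-\ell-1]$. This forces $r=\ell$ and $e\in\{1,m-\ell\}$.

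**(F2)** In a full queue, the newest member has score $1$ and the oldest has score $-1$.

Indeed, both variants satisfy $w_0+\sum_{e=1}^{\ell}w(-e)=1$ and $w_0+\sum_{e=1}^{\ell}w(e)=-1$.

Hence the only possible deviation into a short queue is by an agent with the next index. Such a move from a home is improving whenever it creates no conflict.

Write $D_r=(r\bmod 4n,\lambda_r)$. For $t\ge2n$ with $\lambda_n,\dots,\lambda_{t-1}\in\Lambda$, define a partition $A_t$ as follows.

- $Q$ holds $D_{t-n},\dots,D_{t-1}$ and is short. All other tape agents are at home.
- For $t-n\le r<t$, sitter $s_r$ occupies the home of $D_r$.
- $Q'$ holds $s_t,\dots,s_{t+n-1}$ and is full.

This partition is conflict-free, since $F(\lambda_r)=y_r$. The initial partition is $A_{2n}$, which is computable in polynomial time.

In $A_t$ all homes are occupied and $Q'$ is full. So a deviation must take a tape agent of index $t$ into $Q$. By (C3), such a move is conflict-free exactly when her label is $\lambda_t$. If $\lambda_t\notin\Lambda$, then $A_t$ is Nash stable. Otherwise the following four moves occur, and each is the unique Nash deviation at its time.

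1. **$D_t$ enters $Q$.** Now both queues are full, and only her home is vacant. She has score 1, so she does not return. The only other agent allowed there is $s_t$, who has score $-1$.
2. **$s_t$ enters that home.** Now all homes are occupied, $Q$ is full, and $Q'$ is short. The next sitter is $s_{t+n}=s_{t-n}$.
3. **$s_{t-n}$ enters $Q'$.** Now both queues are full, and only the home of $D_{t-n}$ is vacant. The sitter has score 1, and $D_{t-n}$ has score $-1$.
4. **$D_{t-n}$ goes home.** The partition is now $A_{t+1}$.

So there is a unique maximal execution of Nash deviations. It is finite if and only if the machine accepts.

### 5.4 The votes

A non-anchor in a queue prefers the presence of another non-anchor if her weight for that agent is positive, and prefers the absence if it is negative. For ASHGs this is immediate. In the fractional classes, let $s$ be her score and $d\ge K$ her divisor without that agent. Adding an agent of weight $w$ changes (2) by

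$$\frac{s+w}{d+1}-\frac sd=\frac{w-s/d}{d+1}.$$

This has the sign of $w$, because $|s|/d<1\le|w|$.

Each move above is between a queue and a home. In the home, the only other agents are indifferent anchors. In the queue, the mover arrives as the newest member or leaves as the oldest.

In variant OUT, nobody opposes an arrival in a queue. A departure from a queue has one opponent and $\ell-1\ge n-2$ supporters. In variant IN, the roles of arrivals and departures are exchanged.

If $q_{\rm out}<1$, use OUT with $(n-2)/(n-1)\ge q_{\rm out}$. Otherwise $q_{\rm in}<1$, and we use IN with $(n-2)/(n-1)\ge q_{\rm in}$. Every move above is then a χ-deviation. So both χ-PCD and χ-NCD have answer yes exactly when the machine accepts. All valuations are polynomially bounded integers.

Finally, let $\chi\supseteq\mathrm{CIS}$ be standard in the literal reading. Each move in variant OUT enters a nonempty room and hurts nobody there. Its signature therefore dominates $(\emptyset,\{(0,0)\},(0,\delta))$, where $\delta>0$ is the mover's gain. The latter is the signature of a CIS deviation in a two-agent game, so χ permits the move. ∎

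## 6. Proof of Theorem 3

### 6.1 Pareto improvements of averages

**Lemma 5.** Consider an FHG or MFHG with $n$ agents, a set $A$ of agents, and a sequence of moves. Suppose each move is one of the following:

- an *$A$-move*, meaning a CIS deviation by an agent in $A$; or
- a *small move*, meaning that the mover's old and new coalitions are disjoint from $A$ and have at most four members.

Then there are $O(n^7)$ $A$-moves. If there are no small moves, there are $O(n^4)$.

*Proof.* The current utility $u_a$ of an agent $a\in A$ never decreases. So for each $a\in A$ and each agent $b$, including $b=a$, the sign of $v_a(b)-u_a$ changes at most twice. Removing the at most $2n^2$ moves that change a sign leaves at most $2n^2+1$ *phases* with constant signs.

Fix a phase, and let $W$ be the set of agents who make an $A$-move in it. For $a\in W$, the utility $u_a$ is not constant in the phase, so all her signs are nonzero. In particular $u_a\ne v_a(a)=0$, so she is never alone. Say that $a$ *likes* $b$ if $v_a(b)>u_a$, and *dislikes* $b$ otherwise.

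Her utility is the average of her valuations for the other members of her coalition, with one additional zero term in an FHG. This average never decreases. Hence

$$a\in W\text{ likes everyone who joins her and dislikes everyone who leaves her.} \tag{3}$$

A *stay* of $a\in W$ is the period between two consecutive deviations of $a$ in the phase. Let $C$ and $D$ be her coalitions at the beginning and end of a stay. No small move touches her coalition, so $C\setminus W=D\setminus W$. Call this set $E$.

Agent $a$ joined $C$ and will leave $D$. By (3), the other members of $C\cap W$ like her, and the other members of $D\cap W$ dislike her. These two groups are therefore disjoint. So the first group left her during the stay, and the second group joined her. By (3) again, she dislikes everyone in the first group and likes everyone in the second.

Deleting terms strictly below an average leaves at least one term and cannot lower the average. The symmetric statement holds for terms strictly above it. Therefore

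$$u_a(C)\le u_a(E\cup\{a\})\le u_a(D).$$

Each deviation of $a$ strictly raises her utility, so the intervals $[u_a(C),u_a(D)]$ of her different stays are disjoint. Hence her different stays have different sets $E$.

Each $E$ is empty or is a class of the partition induced on the agents outside $W$. Only small moves change that partition, and they create only classes of size at most four. So there are $O(n^4)$ possible sets $E$, and only $O(n)$ if there are no small moves. Multiplying by $n$ agents and $O(n^2)$ phases gives both bounds. ∎

Taking $A$ to be the set of all agents proves Theorem 3(a).

### 6.2 The rule χ*

Consider four agents $p,q,a,b$, where $q$ is an anchor and

$$v_p(q)=5d_2,\qquad v_p(b)=4d_3-5d_2,\qquad v_p(a)=6d_3-5d_2,$$

$$v_a(p)=v_b(p)=-1,\qquad v_a(q)=1-d_3,\qquad v_b(q)=1+d_3,\qquad v_a(b)=-v_b(a)=d_3+d_4.$$

Since $d_2+d_4=2d_3$, the following utilities are the same in all three classes.

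| Partition | $p$ | $q$ | $a$ | $b$ |
|---|---|---|---|---|
| $\pi_0$: $\{p,q\},\{a\},\{b\}$ | 5 | 0 | 0 | 0 |
| $\pi_1$: $\{p,q,b\},\{a\}$ | 4 | 0 | 0 | 1 |
| $\pi_2$: $\{p,q,a,b\}$ | 5 | 0 | 1 | −1 |
| $\pi_3$: $\{p,q,a\},\{b\}$ | 6 | 0 | −1 | 0 |

Put $\pi_4=\pi_0$. In any game, call a move *special of type $i$*, for $1\le i\le4$, if it has the signature of $\pi_{i-1}\to\pi_i$. Special moves are Nash deviations and preserve the sum of all utilities. Let $\chi^*$ consist of the CIS deviations and the special moves.

This rule is standard in the amended reading. In a permitted signature, each of $X$ and $Y$ is empty or contains a nonnegative change. So every dominating signature is that of a CIS deviation.

In the four-agent game, the displayed cycle is forced. A move joining a singleton is not special. It is not CIS either, because $p$ would hurt $a$ or $b$, agent $a$ would hurt $b$, and $b$ would lose by joining the singleton $a$. By the table, the only other improving moves are those of the cycle.

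If $a$ is deleted from $\pi_0$, then $b$ joins $\{p,q\}$ and the dynamics stop. So the hypotheses of both meta theorems of [ZB] hold.

### 6.3 Short certificates

We show that in every FHG or MFHG, every partition reachable under $\chi^*$ is reachable in polynomially many steps.

**Every execution contains $O(n^8)$ CIS deviations.** Let $I=\{-1,0,\dots,6\}$. For a utility $u$, put

$$\bar u=\max(-2,\min(7,u)),\qquad \varphi(u)=\lfloor\bar u\rfloor+\lceil\bar u\rceil .$$

The function $\varphi$ is nondecreasing and takes integer values in $[-4,14]$. For $i\in I$, we have $\varphi(u)=2i$ exactly when $u=i$.

Special moves involve only utilities in $I$, so they preserve $\sum_a\varphi(u_a)$. CIS deviations decrease no term of this sum. Thus at most $18n$ CIS deviations change a term.

Consider a stretch of the execution containing none of those deviations. The set $A$ of agents with utility outside $I$ is constant in it. Every CIS deviator belongs to $A$, since otherwise her term would increase. Every special move is small with respect to $A$. Lemma 5 bounds the number of CIS deviations in the stretch by $O(n^7)$, which gives $O(n^8)$ in total.

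**Every block of consecutive special moves can be shortened to at most $3n$ moves.** A special move transfers an agent between being alone and a coalition with at least two other members. So the at most $n/2$ nonsingleton coalitions can be tracked through the block, and each move modifies exactly one of them.

The nonsingleton coalitions of $\pi_0,\dots,\pi_3$ have distinct multisets of utilities. Hence the moves at any one coalition follow the cyclic order of types $1,2,3,4$.

Consider four consecutive moves at one coalition, of types $1,2,3,4$. After the type-2 move, the only member with utility $-1$ is the type-1 mover, so she makes the type-3 move. Likewise, the type-2 mover makes the type-4 move. The four moves thus restore the coalition and return both movers to being alone.

Delete these four moves. No intervening move involves that coalition, or either mover while she is in it. So all remaining moves keep their signatures, and the final partition is unchanged. After repeated deletions, each coalition has at most six moves. This proves the bound.

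Together, the two bounds give certificates of polynomial length for reachability. Therefore $\chi^*$-PCD is in NP.

An infinite execution exists exactly when some reachable partition $\pi$ has a deviation to a partition from which $\pi$ is reachable. Two reachability certificates witness this, so $\chi^*$-NCD is in coNP. ∎

**Remark.** The exponentially large valuations in Theorem 1 are necessary unless NP = PSPACE. In an ASHG with polynomially bounded integer valuations, the sum of utilities bounds the number of CIS deviations in a $\chi^*$-execution by a polynomial. The shortening argument then places the two problems in NP and coNP.
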